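# Cobordism of cooriented codimension one Morin maps at the small primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szűcs computed the cobordism groups of cooriented codimension one Morin maps modulo torsion at small primes. We identify their classifying spectrum integrally. This gives the odd primary part for every class of Morin singularities, and the cusp cobordism groups at all primes. We also find the optimal constant in Szűcs's splitting. The algebraic numbers of $A_{2k}$-points of Morin maps $M^{4k}\to\mathbb R^{4k+1}$ are exactly the multiples of $(2k+1)!/2$ for odd $k$, and of $(2k+1)!/4$ for even $k\ge2$.

## 1. Introduction

Let $\mathrm{Mor}_r(n)=\mathrm{Cob}\,\Sigma^{1_r}(n)$ be the cobordism group of maps from closed oriented $n$-manifolds to $\mathbb R^{n+1}$ having only Morin singularities $A_j$ with $j\le r$. We identify pointed spaces with their suspension spectra. We write $\pi^s_n$ for the stable stems, $P_j=\mathbb RP^\infty/\mathbb RP^{j-1}$, and $\lambda:\mathbb RP^\infty\to S^0$ for the Kahn–Priddy map.

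### Previous results

Szűcs [Sz11] determined the fold cobordism groups $\mathrm{Mor}_1(n)$. For $n\geq1$ their 2-primary part is $\ker(\lambda_*:\pi^s_{n-1}\mathbb RP^\infty\to\pi^s_{n-1})$. For higher singularities he proved
$$\mathrm{Mor}_{2k+1}(n)_{(p)}\cong \mathrm{Mor}_{2k}(n)_{(p)}\cong\bigoplus_{i=0}^k(\pi^s_{n-4i})_{(p)}\qquad (p>2k+1\ge 3).\tag{1}$$
The first isomorphism holds for all odd $p$. For the second, he uses a Morin map $M^{4k}\to\mathbb R^{4k+1}$ with algebraically $t$ points of type $A_{2k}$ to split a fibration up to multiplication by $t$. His $t$ is the index of the stable Hurewicz image in $H_{4k+2}(\mathbb CP^\infty)$, which equals $(2k+1)!$.

Nagy, Szűcs and Terpai [NST] then found the 3-primary part of the cusp group $\mathrm{Mor}_2(n)$ up to an extension, leaving its 2-primary part open. Szűcs and Terpai [ST1, ST2] showed that the analogue of $\mathrm{Mor}_r(n)$ for *prim* maps (projections of immersions) is $\pi^s_{n+2}\mathbb CP^{r+1}$. To my knowledge, (1) has remained the best result for general $r$; see [C20, §4.3] and [C23, §4].

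### New results

Let $\gamma$ be the universal bundle over $BO(2)$ and $\ell=\det\gamma$. Let $D_r$ be the sphere bundle of $(r+1)\gamma$, and form the Thom spectrum
$$Y_r=D_r^{\,\gamma-\ell-1}.$$
Over $D_0\simeq\mathbb RP^\infty$ the tautological unit vector gives a splitting $\gamma=1\oplus\ell$, so $Y_0=\mathbb RP^\infty_+$. Define $X_r$ as the homotopy pushout of
$$S^0\xleftarrow{\ \text{collapse}\ }\mathbb RP^\infty_+=Y_0\longrightarrow Y_r .$$

**Theorem 1 (all singularities, all primes).**

(a) $\mathrm{Mor}_r(n)\cong\pi_nX_r$, compatibly with increasing $r$.

(b) Let $k=\lfloor r/2\rfloor$. Then
$$\mathrm{Mor}_r(n)[\tfrac12]\cong\ker\big(\pi^s_{n+2}\mathbb CP^{2k+1}\to\pi^s_{n+2}\mathbb HP^k\big)[\tfrac12]\cong\pi^s_{n+3}(Q_{k+1})[\tfrac12],$$
where $Q_{k+1}=S^3\cup e^7\cup\dots\cup e^{4k+3}$ is the quaternionic quasi-projective space.

(c) For $r\ge1$ and $n\ge2$ there is a 2-locally exact sequence
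$$0\to \mathrm{Mor}_r(n)\to\pi_n\big(D_{r-1}^{\,2\gamma-\ell-1}\big)\to\pi^s_{n-1}\to0 .$$

For $r=1$ the middle group in (c) is $\pi^s_{n-1}\mathbb RP^\infty$, and we recover Szűcs's theorem on folds. For cusps the answer splits.

**Theorem 2 (cusps).** There is a 2-local equivalence $X_2\simeq X_1\vee\Sigma^2P_2$. For all $n\ge1$,
$$\mathrm{Mor}_2(n)_{(2)}\cong\ker\big(\lambda_*:\pi^s_{n-1}\mathbb RP^\infty\to\pi^s_{n-1}\big)\oplus\pi^s_{n-2}(\mathbb RP^\infty/\mathbb RP^1)_{(2)},$$
$$\mathrm{Mor}_2(n)[\tfrac12]\cong\pi_n(S^0\cup_{\alpha_1}e^4)[\tfrac12],$$
where $\alpha_1\in\pi_3^s$ has order 3.

**Theorem 3 (the optimal splitting constant).** For $k\ge1$ put
$$N_k=\begin{cases}(2k+1)!/2,&k\text{ odd},\\ (2k+1)!/4,&k\text{ even}.\end{cases}$$
An integer is the algebraic number of $A_{2k}$-points of a Morin map from a closed oriented $4k$-manifold to $\mathbb R^{4k+1}$ if and only if it is divisible by $N_k$.

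**Corollary 4.**

(a) The first groups are as follows.

| $n$ | 0 | 1, 2, 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\mathrm{Mor}_2(n)$ | $\mathbb Z$ | 0 | $\mathbb Z$ | $\mathbb Z/2\oplus\mathbb Z/4$ | 0 | $\mathbb Z/180$ | $(\mathbb Z/2)^2$ |
| $\mathrm{Mor}_r(n)$, $r\ge4$ | $\mathbb Z$ | 0 | $\mathbb Z$ | $\mathbb Z/4$ | 0 | $\mathbb Z/3$ | $\mathbb Z$ |

(b) The map $X_{r-1}\to X_r$ has a 2-local retraction if and only if $r=2$. The direct sum formula in (1) fails at every prime $p\le 2k+1$, in dimension $n=2p-3$.

(c) Write $\tan z=\sum\theta_kz^{2k+1}/(2k+1)!$. For $k\geq 1$, the signatures of closed oriented $4k$-manifolds admitting a Morin map to $\mathbb R^{4k+1}$ are exactly the multiples of $\theta_k/2$ for odd $k$, and of $\theta_k/4$ for even $k$. These numbers begin $1,4,136,1984$.

As in [Sz11], the answers valid in all dimensions are expressed through stable homotopy groups of explicit spectra. For $r\ge3$ I do not obtain a simpler 2-primary description than Theorem 1(c).

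## 2. Quoted results

Besides standard facts about stable stems [T] and Real K-theory [At], we use the following.

**(F1) Pontryagin–Thom theorem for singular maps** ([Sz08], [An], [Sa]). We use the formulation of [Sa, §2], with $SO$ in place of $O$ because our maps are cooriented.

Fix $d\ge r+1$. Let $J_r(t)$ be the open set of $d$-jets $(\mathbb R^t,0)\to(\mathbb R^{t+1},0)$ of type $A_j$ with $0\le j\le r$, that is, with local algebra $\mathbb R[z]/(z^{j+1})$. Let $SO(t+1)$ act on the target, and put
$$K_r=\operatorname{hocolim}_t J_r(t)_{hSO(t+1)},$$
where the maps are $f\mapsto \mathrm{id}\times f$. Let $\zeta$ be the virtual bundle given at stage $t$ by the universal $(t+1)$-plane bundle minus $\mathbb R^t$. Then
$$\mathrm{Mor}_r(n)\cong\pi_n(K_r^{\,\zeta-1}).$$
A Morin map corresponds to the map $M\to K_r$ classifying its jets. This map pulls $\zeta$ back to the virtual normal bundle, and the $A_j$-stratum back to the $A_j$-locus.

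**(F2) Kahn–Priddy theorem** ([KP], [Ad73]). The map $\Omega^\infty\Sigma^\infty\mathbb RP^\infty\to\Omega^\infty_0S^0$ induced by $\lambda$ has a 2-local section. Hence every stable map from a connected pointed CW complex to $S^0$ factors 2-locally through $\lambda$.

**(F3)** ([L]) For $j=1,\dots,7$, the groups $\pi_j^s\mathbb RP^\infty$ are
$$\mathbb Z/2,\quad \mathbb Z/2,\quad \mathbb Z/8,\quad \mathbb Z/2,\quad 0,\quad \mathbb Z/2,\quad \mathbb Z/16\oplus\mathbb Z/2.$$

**(F4)** ([Mo]; see also [Mu]) For $j=10,11,12$, the groups $(\pi^s_j\mathbb CP^\infty)_{(2)}$ are $\mathbb Z_{(2)},\ \mathbb Z/4,\ \mathbb Z_{(2)}$.

**(F5)** ([Ad66, §12]) For $q=2,4$, the Moore spectrum $S/q$ has a self-map $\Sigma^8S/q\to S/q$ inducing an isomorphism in complex K-theory.

## 3. The classifying spectrum

The sphere bundles $D_r$ appear in the study of prim maps in [ST2], and a rational comparison of prim and Morin maps through an involution appears in [Sz08, §13]. To get an integral statement, we choose an auxiliary line in the source. The choice is contractible at singular jets, and the pushout defining $X_r$ removes it at regular jets.

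### Proof of Theorem 1(a)

Let $\tilde J_r(t)$ be the space of pairs $(f,L)$, where $f\in J_r(t)$ and $L\subset\mathbb R^t$ is a line such that $A=df|_{L^\perp}$ is injective. Define $\tilde K_r$ from these spaces as in (F1).

*Step 1: $\tilde K_r\simeq D_r$, and $\zeta$ pulls back to $\gamma-\ell$.*

Given $(f,L)$, put $B=A(L^\perp)$ and $C=B^\perp$, so $\dim C=2$. Write $f=(f_B,f_C)$ and use coordinates $(x,z)\in L^\perp\oplus L$. The jet $\phi(x,z)=(A^{-1}f_B(x,z),z)$ is invertible, and
$$f\phi^{-1}(x,z)=(Ax,g(x,z)),\qquad g(0,z)=\sum_{i\ge1}c_iz^i,\qquad c_i\in\operatorname{Hom}(L^{\otimes i},C).$$
Thus $f$ has type $A_j$ exactly when $c_{j+1}$ is the first nonzero coefficient.

Conversely, any jets $f_B$ and $g$ with $\partial_xf_B(0)=A$ and $\partial_xg(0)=0$ determine a jet $f$. So $\tilde J_r(t)$ is an equivariant affine bundle over the space of tuples
$$(L,A,c_1,\dots,c_{r+1}),\qquad(c_1,\dots,c_{r+1})\ne0 .$$

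For fixed $L$, the space of injections $A$ is equivariantly homotopy equivalent to $SO(t+1)/SO(2)$. The homotopy orbit space of the pairs $(L,A)$ therefore classifies a line $L\subset\mathbb R^t$, a plane $C$, and an orientation of $L^\perp\oplus C$. Such an orientation is the same as an isometry $L\cong\det C$. As $t\to\infty$ we get $BO(2)$, with $C=\gamma$ and $L=\ell$.

Contraction gives $\gamma\cong\operatorname{Hom}(\ell,\gamma)$, and $\ell^{\otimes2}$ is trivial. Hence each $\operatorname{Hom}(\ell^{\otimes i},\gamma)$ is isomorphic to $\gamma$, and $\tilde K_r\simeq D_r$ compatibly with $r$. Finally,
$$\zeta=(B\oplus C)-(L^\perp\oplus L)=\gamma-\ell .$$

*Step 2: regular jets.*

Since $J_0(t)\simeq SO(t+1)$, the space $K_0$ is contractible. On $K_0$, the bundle $\zeta$ is the oriented line $\operatorname{coker}df$. On $\tilde K_0$ this line is $C/c_1(L)$. So the pulled back trivialisation of $\zeta$ comes from the splitting $\gamma=1\oplus\ell$, and $\tilde K_0\to K_0$ induces the collapse $\mathbb RP^\infty_+\to S^0$, up to an immaterial sign.

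*Step 3: singular jets.*

The projection $\rho:\tilde J_r(t)\to J_r(t)$ is an equivariant submersion. The singular jets form a closed submanifold $\mathcal S\subset J_r(t)$. Over $\mathcal S$, the map $\rho$ is a bundle with fibre
$$\{L:\ker df\not\subset L^\perp\}\cong\mathbb R^{t-1}.$$
Hence $\rho$ induces an equivalence between the Thom spaces of the normal bundles of $\rho^{-1}\mathcal S$ and $\mathcal S$. These are the homotopy cofibres of $\tilde J_0(t)\to\tilde J_r(t)$ and $J_0(t)\to J_r(t)$.

Now smash with the representation sphere of $\mathbb R^{t+1}$, take homotopy orbits, desuspend, and let $t\to\infty$. We obtain an equivalence
$$Y_r/Y_0\xrightarrow{\ \simeq\ }K_r^{\,\zeta-1}/K_0^{\,\zeta-1}.$$
Together with Step 2, this shows that $K_r^{\,\zeta-1}$ is the pushout $X_r$. Apply (F1). ∎

### An equivariant description

Let $C_2=\langle\tau\rangle$ act on complex projective spaces and on the hyperplane bundle $H$ by conjugation. Let $\sigma$ be the sign representation. Then
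$$D_r=S(\mathbb C^{r+1})_{hO(2)}\simeq(\mathbb CP^r)_{hC_2},$$
and $\gamma,\ell$ are induced by $H,\sigma$. The Thom space of $H\to\mathbb CP^r$ is equivariantly $\mathbb CP^{r+1}$. Therefore
$$Y_r=(T_r)_{hC_2},\qquad T_r=S^{-1-\sigma}\wedge\mathbb CP^{r+1}.$$
Similarly, $\mathbb CP^{r+1}/\mathbb CP^{s+1}$ is the Thom space of $(s+2)H\to\mathbb CP^{r-s-1}$. For $0\le s<r$ this gives
$$X_r/X_s=(T_r/T_s)_{hC_2}=D_{r-s-1}^{\,(s+2)\gamma-\ell-1},\qquad X_r/X_{r-1}=\Sigma^rP_r.\tag{2}$$

Let $\iota:T_r=\Sigma^{-2}\mathbb CP^{r+1}\to X_r$ be the natural map. On top quotients it is the inclusion of the bottom cell $S^{2r}\to\Sigma^rP_r$.

Write $e_m$ for the standard generator of $H_{2m}(\mathbb CP^{r+1})=H_{2m-2}(T_r)$. Conjugation has degree $(-1)^m$ on $\mathbb CP^m$, and $\tau$ has degree $-1$ on $S^\sigma$. So in $H_*(T_r)$,
$$\tau e_m=(-1)^{m-1}e_m.\tag{3}$$
We omit the index $r$ when $r=\infty$.

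### Proof of Theorem 1(b)

Invert 2. Then $\mathbb RP^\infty$ is stably trivial, so $X_r\simeq(T_r)_{hC_2}$. By (3), $H_*(X_r)$ is free on the classes $\iota_*e_m$ with $m$ odd and $m\le2k+1$.

Let $F$ be the stable fibre of $\mathbb CP^{2k+1}\to\mathbb HP^k$. This projection is a homology isomorphism in degrees divisible by 4. So $H_*(F)$ maps isomorphically onto the span of the $e_m$ with $m$ odd. Hence the composite
$$\Sigma^{-2}F\to T_{2k}\xrightarrow{\ \iota\ }X_r$$
is an equivalence. In particular $\iota_*$ is split surjective, and $\pi_*F\to\pi_*^s\mathbb CP^{2k+1}$ is injective. This gives the first isomorphism.

The cofibre $\Sigma F$ of the $S^2$-bundle $\mathbb CP^{2k+1}\to\mathbb HP^k$ is the Thom space of the adjoint 3-plane bundle over $\mathbb HP^k$. That Thom space is $Q_{k+1}$, which gives the second isomorphism. ∎

## 4. The prime 2 and cusp maps

**Lemma 5.** Localised at 2, $X_1$ is the cofibre of $\lambda$. Every stable map from a connected pointed CW complex to $S^0=X_0$ becomes null in $(X_1)_{(2)}$.

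*Proof.* By (2), $X_1$ is the cofibre of a map $\lambda':\mathbb RP^\infty\to S^0$. Comparison with $T_1=S^0\cup_\eta e^2$ shows that $\lambda'$ is $\eta$ on the bottom cell.

We now use the standard uniqueness argument (cf. [Ad73]). By (F2), $\lambda'=\lambda g$ for a stable self-map $g$ of $\mathbb RP^\infty$, and $g$ must be nonzero on $\pi_1$. In mod 2 cohomology write $g^*x^i=\epsilon_ix^i$, so that $\epsilon_1=1$. If $2^a$ is the largest power of 2 dividing $i$, then $Sq^{2^a}x^i=x^{i+2^a}$, so $\epsilon_i=\epsilon_{i+2^a}$. Iteration links every $i$ to a power of 2, and links 1 to every power of 2. So all $\epsilon_i=1$, and $g$ is an equivalence.

The second assertion now follows from (F2). ∎

**Proof of Theorem 1(c).** By Lemma 5, $\pi_j^s\to\pi_jX_r$ is 2-locally zero for $j,r\ge1$. Use the exact sequence of $S^0\to X_r\to X_r/X_0$ and (2). ∎

**Proof of Theorem 2.** The Euler sequence $0\to H^*\to\mathbb C^2\to H\to0$ on $\mathbb CP^1$ is compatible with conjugation. The Hermitian metric splits it, and identifies $H^*$ with $H$ as real $C_2$-vector bundles. So $2H$ is equivariantly the product bundle with fibre $\mathbb C^2$, and
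$$\mathbb CP^3/\mathbb CP^1=(\mathbb CP^1)^{2H}\cong S^{2+2\sigma}\wedge\mathbb CP^1_+ .$$
Collapsing $\mathbb CP^1$ to the fixed point $\mathbb CP^0$ gives an equivariant retraction of $T_2/T_0$ onto $T_1/T_0$. Taking homotopy orbits, we see that $X_1/X_0\to X_2/X_0$ has a retraction.

Let $\delta:\Sigma P_2\to X_1$ be the map whose cofibre is $X_2$. By the retraction, its composite with $X_1\to X_1/X_0$ is null. So $\delta$ factors through $X_0=S^0$. Since $\Sigma P_2$ is a connected space, Lemma 5 shows that $\delta$ is 2-locally null. This proves the splitting and the first formula.

After inverting 2, $X_2$ is the summand $S^0\cup e^4$ of $\Sigma^{-2}\mathbb CP^3$. Its attaching map lies in $\pi_3^s[\frac12]=\mathbb Z/3$. It is nonzero because $\mathcal P^1x=x^3$ in $H^*(\mathbb CP^3;\mathbb F_3)$. ∎

## 5. Low dimensions at 2

Everything in this section is localised at 2. Let $j:S^1\to\mathbb RP^\infty$ be the bottom cell, so $\lambda j=\eta$.

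**Lemma 6.** For $1\le n\le8$, the group $\pi_nX_1$ is $\mathbb Z/2$ if $n=5,8$, and is zero otherwise. The two generators correspond to $j\nu$ and $j\nu^2$ in $\ker\lambda_*$. The map $\pi_8X_1\to\pi_8X$ is zero.

*Proof.* The groups follow from Lemma 5, (F2) and (F3). (The table in [Sz11] lists $\mathbb Z/2$ for $n=4$, but Theorem A there gives 0.)

In total degree 7, the Atiyah–Hirzebruch spectral sequence for $\pi_*^s\mathbb RP^\infty$ has five nonzero terms $\tilde H_i(\mathbb RP^\infty;\pi^s_{7-i})$. They occur for $i=1,4,5,6,7$, and each has order 2. Since $|\pi_7^s\mathbb RP^\infty|=32$, all survive. So $j\nu^2\ne0$, and hence $j\nu\neq 0$. Both lie in $\ker\lambda_*$, because $\eta\nu=0$.

For the same reason, $\nu^2\in\pi_8(T_1/T_0)$ lifts to the finite group $\pi_8T_1$. The map $\iota$ takes this lift to the generator of $\pi_8X_1$. The lift vanishes in $\pi_8T=\pi^s_{10}\mathbb CP^\infty$, which is torsion free by (F4). So the generator vanishes in $\pi_8X$. ∎

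**Lemma 7.** Let $W=X/X_1=BO(2)^{3\gamma-\ell-1}$. For $n=4,\dots,8$, the groups $\pi_nW$ are
$$\mathbb Z_{(2)},\quad \mathbb Z/2,\quad0,\quad0,\quad\mathbb Z_{(2)}.$$
The cokernel of the Hurewicz map $\pi_8W\to H_8W$ is annihilated by 2.

*Proof.* The bundle $3\gamma-\ell$ is orientable, so $W$ has an integral Thom class $u$ of degree 4. We have $H^*(W;\mathbb F_2)=u\,\mathbb F_2[w_1,w_2]$ and
$$Sq\,u=u\,\frac{(1+w_1+w_2)^3}{1+w_1}.$$
The classes $u$ and $v=uw_1$ define a map
$$W\to E=\Sigma^4H\mathbb Z\vee\Sigma^5H\mathbb F_2 .$$
By the Cartan formula, the admissible basis of $H^*(E;\mathbb F_2)$ maps as follows.

| degree | operations on $u$ | operations on $v$ |
|---|---|---|
| 4 | $u$ | |
| 5 | | $v=uw_1$ |
| 6 | $Sq^2u=u(w_1^2+w_2)$ | $Sq^1v=uw_1^2$ |
| 7 | $Sq^3u=uw_1w_2$ | $Sq^2v=u(w_1^3+w_1w_2)$ |
| 8 | $Sq^4u=uw_2^2$ | $Sq^3v=uw_1^4$, $\ Sq^2Sq^1v=uw_1^2w_2$ |
| 9 | $Sq^5u=0$ | $Sq^4v=u(w_1w_2^2+w_1^3w_2)$, $\ Sq^3Sq^1v=uw_1^3w_2$ |

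The map on cohomology is thus bijective through degree 8, with one-dimensional kernel in degree 9. Hence the cofibre $Z=E/W$, which has finite type, is 8-connected, and $\pi_9Z=H_9Z$ is cyclic.

It follows that $\pi_nW=\pi_nE$ for $n\le7$, and that $\pi_8W\cong\pi_9Z$ is cyclic. Since $H_8(W;\mathbb Q)=\mathbb Q$, we get $\pi_8W=\mathbb Z_{(2)}$.

The Hurewicz map of $W$ in degree 8 is now the first map in the exact sequence $H_9Z\to H_8W\to H_8E$. The group $H_8E=H_4(H\mathbb Z)\oplus H_3(H\mathbb F_2)$ is 2-locally annihilated by 2. ∎

Lemmas 6 and 7 give
$$\pi_4X\cong\pi_4W\cong\mathbb Z_{(2)},\qquad\pi_8X\cong\pi_8W\cong\mathbb Z_{(2)}.\tag{4}$$

## 6. Proof of Theorem 3

We combine a K-theoretic bound with a periodicity construction. This is a familiar strategy for Hurewicz images of stunted projective spaces; compare [IM].

Put $m=2k+1$. By (2), $\pi_{4k}X=\pi_{4k}X_{2k}$. By (F1), the algebraic number of $A_{2k}$-points is the homomorphism
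$$\deg:\pi_{4k}X_{2k}\to\pi_{4k}(X_{2k}/X_{2k-1})=\pi_{4k}(\Sigma^{2k}P_{2k})=\mathbb Z .$$
We fix the overall sign so that the rational Hurewicz image of $\xi$ is $\deg(\xi)\,\iota_*e_m$. We must show that $\operatorname{im}\deg=N_k\mathbb Z$.

Let $\beta:\Sigma^2\mathbb CP^\infty\to\mathbb CP^\infty$ be Toda's stable map, the Hopf construction on the multiplication $\mathbb CP^1\times\mathbb CP^\infty\to\mathbb CP^\infty$. It satisfies $\beta_*e_i=(i+1)e_{i+1}$. Let $b_1$ be the bottom cell and put $b_{i+1}=\beta b_i$. Then
$$b_i\in\pi^s_{2i}\mathbb CP^\infty=\pi_{2i-2}T$$
has Hurewicz image $i!\,e_i$.

The map $H-1:\mathbb CP^\infty\to KU$ has Chern character $e^x-1$, so it takes $b_i$ to a generator of $\pi_{2i}KU$. In particular, $b_i$ generates $\pi_{2i}^s\mathbb CP^\infty$ modulo torsion.

We have $\deg(\iota b_m)=m!$. After inverting 2, $\iota_*$ is onto by the proof of Theorem 1(b). This proves the theorem at odd primes. It remains to treat the prime 2.

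### Necessity

Let $\xi\in\pi_{4k}X_{2k}$ have degree $N$. Map it to $X_{2k}/X_0=(T_{2k}/T_0)_{hC_2}$ and apply the transfer. We obtain
$$\xi'\in\pi_{4k}(T_{2k}/T_0)=\pi^s_{2m}(\mathbb CP^m/\mathbb CP^1).$$
Since $\mathrm{tr}\circ\iota=1+\tau$, equation (3) shows that $\xi'$ has Hurewicz image $2Ne_m$.

The class $(H-1)^2$ in Atiyah's Real K-theory vanishes on the suspension $\mathbb CP^1=S^{1+\sigma}$. So it comes from $\mathbb CP^m/\mathbb CP^1$. With Real Bott periodicity, it gives an equivariant map
$$T_{2k}/T_0\to S^{-1-\sigma}\wedge KR\simeq KR .$$
Its Chern character is $(e^x-1)^2$, so the image of $\xi'$ in $\pi_{4k}KU=\mathbb Z$ is, up to sign,
$$2N\,\frac{2^m-2}{m!}=\frac{4N}{m!}\,(2^{m-1}-1).\tag{5}$$

By naturality, this integer lies in the image of the transfer $KR_{hC_2}\to KU$. That transfer is the norm map to $KR^{hC_2}\simeq KO$ followed by complexification. For odd $k$, the image of $\pi_{4k}KO\to\pi_{4k}KU$ is $2\mathbb Z$.

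Thus (5) is an integer, and it is even if $k$ is odd. Since $2^{m-1}-1$ is odd, $N\in N_k\mathbb Z_{(2)}$.

### Sufficiency

Localise at 2.

**Lemma 8.** Let $q\in\{2,4\}$ and $i\ge2$. If $\iota b_i$ is divisible by $q$ in $\pi_*X$, then so is $\iota b_{i+4}$.

*Proof.* Let $\epsilon:S^0\to S/q$ be the bottom cell, and let $a\in\pi_8(S/q)$ be its composite with the self-map in (F5). Then $qa=0$, and the K-theory Hurewicz image of $a$ generates $KU_8(S/q)=\mathbb Z/q$.

The boundary $\partial a\in\pi_7^s=\mathbb Z/16$ is annihilated by 4, and hence is divisible by 4. Consider $b_2\wedge a$ in the middle term of the exact sequence
$$0\to(\pi^s_{12}\mathbb CP^\infty)/q\to\pi_{12}(\mathbb CP^\infty\wedge S/q)\to\pi^s_{11}\mathbb CP^\infty .$$
Its boundary $\pm b_2\circ\partial a$ is zero, since $\pi^s_{11}\mathbb CP^\infty=\mathbb Z/4$ by (F4). Also by (F4), $b_6$ generates $\pi_{12}^s\mathbb CP^\infty$. Therefore
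$$b_2\wedge a=c\,(b_6\wedge\epsilon)$$
for some $c\in\mathbb Z/q$. The map $H-1$ takes both $b_2\wedge a$ and $b_6\wedge\epsilon$ to generators of $KU_{12}(S/q)$, so $c$ is a unit.

Applying $\iota\beta^{i-2}$ gives
$$\iota b_i\wedge a=c\,(\iota b_{i+4}\wedge\epsilon).$$
If $\iota b_i=qy$, the left side equals $y\wedge qa=0$. Then $\iota b_{i+4}\wedge\epsilon=0$, which means that $\iota b_{i+4}$ is divisible by $q$. ∎

We now check the two initial cases.

By (4), $\pi_4X\cong\pi_4W$ is generated by a class of degree 1. The class $\iota b_3$ has degree 6, so it is divisible by 2.

By Lemma 7 and (4), the torsion free group $\pi_8X\cong\mathbb Z_{(2)}$ contains a class $y$ of degree 2. The class $\iota b_5$ has degree 120. So $\iota b_5=60y$, which is divisible by 4.

By Lemma 8, $\iota b_{2k+1}$ is divisible by 2 for all odd $k$, and by 4 for all even $k\ge2$. Its degree is $(2k+1)!$, so $N_k$ lies in the 2-local image of $\deg$. This completes the proof of Theorem 3. ∎

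## 7. Proof of Corollary 4

**(a)** The groups are finitely generated, so it suffices to compute them at 2 and away from 2.

*Cusps at 2.* Use the cofibration $S^1\xrightarrow{j}\mathbb RP^\infty\to P_2$. The classes $j,\ j\eta,\ j\eta^2$ are nonzero, because $\lambda$ maps them to $\eta,\eta^2,\eta^3$. By Lemma 6, $j\nu\ne0$. With (F3), the exact sequence gives
$$(\pi_i^sP_2)_{(2)}=\mathbb Z_{(2)},\ \ \mathbb Z/4,\ \ 0,\ \ \mathbb Z/4,\ \ \mathbb Z/2\qquad(i=2,\dots,6).$$
Now apply Theorem 2 and Lemma 6.

*The case $r\ge4$ at 2.* Here $\pi_nX_r=\pi_nX$ for $n\le8$. Lemmas 6 and 7 give all the groups, except that they show only $|\pi_5X|=4$.

The restriction $H^*(Y;\mathbb F_2)\to H^*(Y_0;\mathbb F_2)$ is onto, so $H^*(X;\mathbb F_2)$ injects into $H^*(Y;\mathbb F_2)=U\,\mathbb F_2[w_1,w_2]$. Here $U$ is the Thom class, and $u$ maps to $Uw_2^2$. One computes $Sq^2U=Uw_2$ and $Sq^4Sq^2U=Uw_2^3$. Hence in $X$,
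$$Sq^1v=Sq^2u+Sq^4Sq^2U .$$
Suppose a class in $\pi_5X$ detected by $v$ had order 2. It would extend over $S^5\cup_2e^6$. There the left side would be nonzero and the right side zero. So $\pi_5X=\mathbb Z/4$.

*Away from 2.* For $n\le8$, the spectrum $X_2=S^0\cup_{\alpha_1}e^4$ has homotopy $\mathbb Z[\frac12]$ in degrees 0 and 4. Its only other nonzero group in this range is an extension
$$0\to\mathbb Z/15\to\pi_7X_2\to\mathbb Z/3\to0 .$$
This extension is given by the Toda bracket $\langle\alpha_1,\alpha_1,3\rangle$. The bracket is nonzero, by the Jacobi identity and $\langle\alpha_1,3,\alpha_1\rangle=\alpha_2\ne0$ [T]. So $\pi_7X_2[\frac12]=\mathbb Z/45$.

Since $N_2=30$, the 8-cell of $X_4[\frac12]$ is attached by a class of order 15. Hence $\pi_7X[\frac12]=\mathbb Z/3$ and $\pi_8X[\frac12]=\mathbb Z[\frac12]$.

**(b)** For $r=2$, a retraction exists by Theorem 2. In general, a 2-local retraction would allow the bottom cell of $\Sigma^rP_r$ to lift to $X_r$. We rule this out for $r\neq2$.

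- For $r=1$, that cell is attached by $\eta$.
- For $r=2k\ge4$, the number $N_k$ is even.
- For odd $r\ge3$, let $u'$ be the Thom class of $X_r/X_{r-2}=D_1^{\,r\gamma-\ell-1}$. The bottom cohomology class of $\Sigma^rP_r$ pulls back to
$$u'w_2=Sq^2u'+\tbinom{r-1}{2}Sq^1(u'w_1),$$
which vanishes on every spherical homology class.

The formula in (1) fails for $p=2$ and $n=1$, since $\pi_1X_{2k}=0$.

Let $p\le2k+1$ be odd, and localise at $p$. The cells of $X_{2k}$ lie in dimensions divisible by 4, and the first nonzero positive stem is $\pi^s_{2p-3}=\mathbb Z/p$. So $\pi_{2p-3}X_{p-2}$ has order at most $p$. The next cell has dimension $2p-2$. It is attached nontrivially, because $p$ divides $N_{(p-1)/2}$. Thus $\mathrm{Mor}_{2k}(2p-3)_{(p)}=0$, whereas the direct sum in (1) is $\mathbb Z/p$.

**(c)** By Section 3, the rational cohomology of $K_\infty$ injects into that of $\mathbb CP^\infty$, where the total Pontryagin class of $\zeta$ becomes $1+x^2$. So for a Morin map $f:M^{4k}\to\mathbb R^{4k+1}$, the total rational normal Pontryagin class is $1+\bar p_1$, and $\deg[f]=\langle\bar p_1^{\,k},[M]\rangle$.

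The $L$-class of $M$ is therefore $\tanh(x)/x$ with $x^2=\bar p_1$. The signature theorem gives
$$\operatorname{sign}M=(-1)^k\frac{\theta_k}{(2k+1)!}\deg[f].$$
Apply Theorem 3. ∎
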